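\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title{Linear volume bounds for twisted torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Champanerkar, Futer, Kofman, Neumann and Purcell bounded the volume of a
twisted torus link by a quadratic function of the number of twisted strands.
We give a short proof of their theorem, in which the twisting is performed by
rotating a polygon. The proof yields a linear bound. For $T$--links, the same
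argument replaces their cubic bound by a quadratic one.
\end{abstract}

\maketitle

\section{Introduction}

A twisted torus link may have a great many crossings and yet have small
volume. These links were introduced by Dean in his study of Seifert fibered
surgeries \cite{dean}. They occur frequently among the simplest hyperbolic
knots \cite{cdw}, and they are closely related to Lorenz links \cite{bk}.
Champanerkar, Futer, Kofman, Neumann and Purcell \cite{cfknp} proved that their
volume is bounded in terms of the number of twisted strands alone.

In this paper we prove the upper bounds of \cite{cfknp} by a single count of
tetrahedra, which covers all roots of the full twist and any number of twisted
regions. For partial twists, the count also lowers the degree of the bound.

\subsection{Twisted torus links and $T$--links}

We use the definitions of \cite{cfknp}. A \emph{positive root} in the braid
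group $B_r$ is a positive braid $\beta$ such that $\beta^r$ is the full twist.
Examples are $\delta_r=\sigma_1\cdots\sigma_{r-1}$ and
$\bar\delta_r=\sigma_{r-1}\cdots\sigma_1$.

\begin{define}
Fix integers $p>0$, $q\neq0$, $r_1>\dots>r_k\geq2$ and $s_1,\dots,s_k$, and
positive roots $\beta_i\in B_{r_i}$. Draw the $(p,q)$--torus link $K_0$ by
parallel straight lines on a flat Heegaard torus $F\subset S^3$, and take a
straight segment in $F$ that crosses it $r_1$ times. Along this segment, insert
the braid $\beta_1^{s_1}\cdots\beta_k^{s_k}$, where $\beta_i$ acts on the first
$r_i$ strands. The result is the \emph{$T$--link}
$T((p,q),(r_1,s_1),\dots,(r_k,s_k))$. When $k=1$, it is the \emph{twisted torus
link} $T(p,q,r,s)$.
\end{define}

\subsection{Volume bounds}

For a $3$--manifold $M$ with torus ends, $\Vol(M)$ is the total volume of its
hyperbolic pieces. For a link $K$, we put $\Vol(K)=\Vol(S^3\setminus K)$. We
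write $v_3$ for the volume of a regular ideal tetrahedron.

\begin{theorem}\label{thm:ttl}
Let $K=T(p,q,r,s)$, formed with any positive root. Then
\begin{align*}
\Vol(K)&<10\,v_3 &&\text{if } r=2,\\
\Vol(K)&<(2r+10)\,v_3 &&\text{if } r \text{ divides } s,\\
\Vol(K)&<6r\,v_3 &&\text{in all cases.}
\end{align*}
\end{theorem}

The main theorem of \cite{cfknp}, Theorem 1.3 there, consists of the first two
inequalities, the bound $(r^2+r+10)v_3$ for the roots $\delta_r$ and
$\bar\delta_r$, and the bound $(r^2+4r+4)v_3$ for the other roots. Both
quadratics exceed $6r$ for every $r$, so Theorem \ref{thm:ttl} implies that
theorem in full.

The last two inequalities are the case $k=1$ of the following.

\begin{theorem}\label{thm:T}
Let $K=T((p,q),(r_1,s_1),\dots,(r_k,s_k))$. For each $i$, take $c_i=6r_i-2$; if
$r_i$ divides $s_i$, we may take $c_i=2r_i+8$ instead. Then
$$\Vol(K)<(2+c_1+\dots+c_k)\,v_3.$$
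\end{theorem}

\begin{corollary}\label{cor:T}
Every $T$--link satisfies $\Vol(K)<(3r_1^2+r_1-2)\,v_3$. If $r_i$ divides $s_i$
for all $i$, then $\Vol(K)<(r_1^2+9r_1-8)\,v_3$.
\end{corollary}

\begin{proof}
The $r_i$ are distinct elements of $\{2,\dots,r_1\}$. Sum $6j-2$, respectively
$2j+8$, over this set.
\end{proof}

This implies \cite[Theorem 1.7]{cfknp}, which has the same bound for full
twists and the larger bound $(\frac13r_1^3+\frac52r_1^2+5r_1-5)v_3$ in general.
Hui and Rodr\'iguez Migueles \cite{hr}, and de Paiva, Hui and Rodr\'iguez
Migueles \cite{dhr}, have since obtained bounds that are quadratic in a
different parameter, the braid index of an associated Lorenz link. Those bounds
do not yield the inequalities above.

\subsection{Method and sources}

The proof in \cite{cfknp} works with the diagram of $\beta^s$. It puts $\beta$
in a normal form, counts the faces of each type, places a tetrahedron in every
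quadrilateral, and folds triangles together in pairs. The standard roots, the
other roots and $T$--links are then counted separately.

We never draw $\beta^s$. A positive root rotates an $r$--gon $Q$ in the disk
that cuts across the strands, and the boundary of $Q$ does not cross the edges
in which this disk meets $F$. Inserting $\beta^s$ therefore only requires us to
match two triangulations of $Q$, and one cone does this for any $s$. This is
the new step. The faces on $F$ are counted directly, so the Euclidean algorithm
used in \cite{cfknp} is not needed either.

The other ingredients are known. From \cite{cfknp} we take the parent manifold
and its decomposition in the case of full twists, which adapts that of Agol and
D.~Thurston \cite[Appendix]{lackenby}, as well as the valence argument for
$r=2$. Bipyramids over faces are studied by Adams \cite{adams}. Rotations of
polygons are the basis of the Birman--Ko--Lee presentation of $B_r$ \cite{bkl},
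and our placement of points on a circle is the usual one for a Coxeter element
\cite[\S2.4]{gobet}. Filling the sphere formed by two triangulations of a
polygon is an idea of Sleator, Tarjan and Thurston \cite{stt}. No result of
\cite{cfknp} is assumed.

\section{Positive roots as rotations}\label{sec:roots}

Let $\Sigma$ be an open disk with punctures $x_1,\dots,x_r$, in order along a
diameter. The punctures divide the diameter into ideal edges $e_0,\dots,e_r$. A
braid in $B_r$ determines a homeomorphism of $\Sigma$ up to isotopy. We impose
no condition at the missing boundary circle, which we treat as one more ideal
vertex.

\begin{lemma}\label{lem:root}
Let $\beta\in B_r$ be a positive root. Then $\Sigma$ has an ideal triangulation
that contains $e_0,\dots,e_r$ and consists of $r-2$ triangles forming an
$r$--gon $Q$, and $r$ outer triangles. Moreover, $\beta$ is represented by a
homeomorphism $\rho$ of order $r$ that preserves $Q$ and permutes the outer
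triangles. (If $r=2$, then $Q$ is the edge $e_1$.)
\end{lemma}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.72]
\coordinate (a) at (-2,0);
\coordinate (b) at (-1,-1.732);
\coordinate (c) at (0,2);
\coordinate (d) at (1,1.732);
\coordinate (e) at (2,0);
\filldraw[fill=black!12] (a)--(b)--(e)--(d)--(c)--cycle;
\draw[dotted] (0,0) circle (2);
\draw (b)--(d);
\draw (b)--(-1.45,-2.51) (c)--(0,2.9) (d)--(1.45,2.51);
\draw[very thick] (-3,0)--(a)--(b)--(c)--(d)--(e)--(3,0);
\foreach \v in {a,b,c,d,e} \filldraw[fill=white] (\v) circle (0.09);
\node at (-2.4,0.35) {$x_1$};
\node at (-0.65,-2.25) {$x_2$};
\node at (-0.45,2.35) {$x_3$};
\node at (1.65,1.8) {$x_4$};
\node at (2.45,0.35) {$x_5$};
\node at (0.9,0.1) {$Q$};
\begin{scope}[shift={(4.8,-0.9)}]
\draw[line width=2pt] (-0.3,0)--(6.5,0) (-0.3,1.8)--(6.5,1.8);
\foreach \x in {0,1.6,3.6,6.2} \draw (\x,0)--(\x,1.8);
\draw (2.6,0)--(2.6,0.8) (4.5,0)--(4.5,0.8) (5.3,1.8)--(5.3,1);
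\filldraw[fill=white] (2.6,0.8) circle (0.09);
\filldraw[fill=white] (4.5,0.8) circle (0.09);
\filldraw[fill=white] (5.3,1) circle (0.09);
\node at (0.8,-0.5) {$2$};
\node at (2.6,-0.5) {$4$};
\node at (4.9,-0.5) {$6$};
\end{scope}
\end{tikzpicture}
\caption{Left: the triangulation for $\beta=\sigma_2\sigma_1\sigma_3\sigma_4$,
with $e_0,\dots,e_5$ in bold. Right: faces between two strands of $K_0$,
containing $0$, $1$ and $2$ slits, and their numbers of sides.}
\label{fig}
\end{figure}

\begin{proof}
The full twist has exponent sum $r(r-1)$, so $\beta$ has length $r-1$. If some
generator were missing from $\beta$, the first and last strands of $\beta^r$
would not link. Hence each generator occurs exactly once.

In the plane, take the circle with diameter $[1,r]\times\{0\}$, and put $x_j$
on it with first coordinate $j$. For $1<j<r$, use the lower semicircle if
$\sigma_j$ precedes $\sigma_{j-1}$ in $\beta$, and the upper one otherwise. The
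chords $x_jx_{j+1}$ and the outward horizontal rays at $x_1$ and $x_r$ form the
graph of a function. So we may identify $\Sigma$ with the punctured plane in
such a way that these are the edges $e_j$, and $\sigma_j$ is the
counterclockwise half twist about $e_j$. See Figure \ref{fig}, left. We read
braids from left to right.

Let $Q_j$ be the convex hull of $x_1,\dots,x_j$, and let $\rho_j$ be the braid
that moves each vertex of $Q_j$ counterclockwise along a side to the next
vertex. Thus $\rho_2=\sigma_1$. For $1<j<r$, we claim that
\begin{equation}\label{eq:rho}
\rho_{j+1}=
\begin{cases}
\sigma_j\rho_j&\text{if $x_j$ is on the lower semicircle,}\\
\rho_j\sigma_j&\text{if $x_j$ is on the upper semicircle.}
\end{cases}
\end{equation}
In the first case, $Q_{j+1}$ has consecutive vertices $x_j,x_{j+1},z$ in
counterclockwise order. Under $\sigma_j\rho_j$, the point at $x_{j+1}$ travels
to $z$ by way of $x_j$, and every other point moves as it does under
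$\rho_{j+1}$. No other point enters the interior of the triangle $x_jx_{j+1}z$,
so we can straighten the detour. The second case follows by reflecting the
picture and reversing time.

Since $\sigma_j$ commutes with $\sigma_1,\dots,\sigma_{j-2}$, the subwords of
$\beta$ in the letters $\sigma_1,\dots,\sigma_{j-1}$ also satisfy the recursion
\eqref{eq:rho}. Therefore $\beta=\rho_r$.

Put $Q=Q_r$. The outward radial rays at the $x_j$, which include $e_0$ and
$e_r$, divide the outside of $Q$ into $r$ triangles. The braid $\rho_r$ is
represented by a topological rotation of order $r$ that preserves $Q$ and
permutes these triangles. Finally, the chords $e_1,\dots,e_{r-1}$ do not cross,
so they extend to a triangulation of $Q$.
\end{proof}

\section{Upper volume bounds}\label{sec:upper}

\subsection{Tetrahedra and volume}

We use three standard facts about orientable $3$--manifolds with torus
boundary.

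\begin{enumerate}
\item[(V1)] $\Vol$ is $v_3$ times the Gromov norm. It is additive along
incompressible tori, and it vanishes on graph manifolds \cite{gromov, soma,
thurston}.

\item[(V2)] Dehn filling does not increase $\Vol$. It strictly decreases $\Vol$
if the unfilled manifold is hyperbolic \cite[6.5.2,
6.5.6]{thurston}.\footnote{Thurston states the strict inequality for hyperbolic
fillings. For an arbitrary filling $N$, fill along large multiples of the same
slopes. This gives a hyperbolic orbifold with underlying space $N$, of smaller
volume than the unfilled manifold \cite{nz}. An $m$--fold manifold cover of the
orbifold maps to $N$ with degree $m$, so $\Vol(N)$ is at most the volume of the
orbifold.}

\item[(V3)] Let $H$ be a triangulated compact manifold with hyperbolic interior
of finite volume. Send the vertices in its universal cover equivariantly to
parabolic points of $\partial\HH^3$, so that vertices on a boundary plane go to
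the point of that plane. Then the signed volumes of the resulting ideal
tetrahedra, one for each tetrahedron of $H$, add up to $\Vol(H)$
\cite[\S6.5]{thurston}, \cite{ny}.
\end{enumerate}

Our triangulations of link complements have an ideal vertex at each cusp, and
may also have finite vertices. For $n\geq2$, an \emph{$n$--bipyramid} is the
union of two pyramids over an $n$--gon. We always divide it into $n$ tetrahedra
around the axis that joins the two apexes.

The next lemma is the familiar bound of $v_3$ per tetrahedron. We include a
proof because we need to discard bigons, and to get a strict inequality, in
manifolds that may not be hyperbolic. The function $\omega$ below is the
barycenter cocycle of \cite{bbfipp}, which goes back to \cite{gromov}.

\begin{lemma}\label{lem:count}
Let $M$ be the complement of a nonsplit link with at least two components.
Suppose that a triangulation of $M$ consists of some $2$--bipyramids and $t$
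other tetrahedra. Then $\Vol(M)\leq t\,v_3$. The inequality is strict if four
of these $t$ tetrahedra form a $4$--bipyramid.
\end{lemma}

\begin{proof}
The compact exterior $N$ is irreducible and has incompressible boundary. The
JSJ tori and boundary tori lift to planes in its universal cover, and these
planes cut the cover into a tree of chambers. A chamber $X$ over a hyperbolic
piece is $\HH^3$ with disjoint horoballs removed. For a plane $P$, let
$P_X\in\partial\HH^3$ be the center of the horoball through which one leaves
$X$ to reach $P$. Three points of a tree have only one median, so
\begin{equation}\label{eq:median}
\text{three planes have pairwise distinct images in at most one } X.
\end{equation}
Let $\vol$ denote the signed volume of an ideal tetrahedron, and define
$$\omega(P^0,P^1,P^2,P^3)=\sum_X\vol(P^0_X,P^1_X,P^2_X,P^3_X).$$
By \eqref{eq:median}, at most one term is nonzero. So $\omega$ is an
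alternating, $\pi_1$--invariant cocycle with $|\omega|\leq v_3$.

Label the points of the cover equivariantly by planes: a point on a plane gets
that plane, and any other point gets a plane bounding its chamber. Applying
$\omega$ to the labels of vertices gives a singular $3$--cocycle on
$(N,\partial N)$. We evaluate it on the fundamental class in two ways.

First use a triangulation in which the JSJ tori are subcomplexes. The planes
bounding one chamber all have the same image in any other chamber. So the
Seifert pieces contribute nothing, and the total is $\Vol(M)$ by (V3).

Next truncate the given triangulation. Triangulate the faces without new
vertices, and cone each truncated tetrahedron $\Delta$ from an interior point.
Apart from one triangle in each of the four original faces, every triangle on
$\partial\Delta$ has two vertices at the same corner, hence a repeated label.
By the cocycle relation, $\Delta$ contributes the value $\omega(\Delta)$ of
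$\omega$ on the labels of its four corners. Thus
$\Vol(M)=\sum_\Delta\omega(\Delta)$.

An $n$--bipyramid contributes $\sum_{j \bmod n}\omega(A,B,P^j,P^{j+1})$, where
$A$ and $B$ label its apexes. For $n=2$ the two terms cancel, which proves
$\Vol(M)\leq t\,v_3$. For $n=4$, suppose that every term equals $v_3$. Then
each comes from a positively oriented regular tetrahedron, and all four lie in
the same $X$ by \eqref{eq:median}. But four angles of $\pi/3$ cannot close up
around an edge.
\end{proof}

\subsection{The parent manifold}

Let $K$ be a $T$--link, and let $C_1,C_2$ be the cores of the solid tori
bounded by $F$, so that $S^3\setminus(C_1\cup C_2)=F\times\R$. Take parallel
segments $\alpha_1,\dots,\alpha_k\subset F$, close together, with $\alpha_i$
crossing the first $r_i$ strands at the place where $\beta_i^{s_i}$ is to be
inserted. Let $L_i$ be the boundary of the disk $\alpha_i\times[-1,1]$, and let
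$\Sigma_i$ be the interior of this disk, punctured by $K_0$. Its diameter is
$\alpha_i$. Define
$$M=(F\times\R)\setminus(K\cup L_1\cup\dots\cup L_k),$$
and define $M_0$ in the same way with $K_0$ in place of $K$. Then
$S^3\setminus K$ is a Dehn filling of $M$. Furthermore, $M$ is obtained from
$M_0$ by cutting along each $\Sigma_i$ and regluing by $\beta_i^{s_i}$. For the
regluing we use the $s_i$--th power of the rotation given by Lemma
\ref{lem:root}.

The manifold $M$ is the complement of a nonsplit link, as linking numbers show.
The curves $C_1$ and $C_2$ link each other. Each component of $K$ advances
monotonically in the direction transverse to the $\alpha_i$, so it is nonzero
in $H_1(F\times\R)$ and links $C_1$ or $C_2$. Each $L_i$ links $K$ a total of
$r_i$ times.

The segments $\alpha_i$ are divided by $K_0$ into edges. Call the two end edges
of each $\alpha_i$ \emph{slits}. Every other edge spans one of the annuli of
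$F\setminus K_0$. If an annulus has no spanning edge, add one away from the
$\alpha_i$. The regions into which all these edges cut the annuli are the
\emph{faces}. We view them as ideal polygons, whose vertices are arcs of $K_0$
and points of the $L_i$.

\begin{lemma}\label{lem:faces}
The faces that are not bigons have at most $6k+2$ sides in total. If equality
holds, then one of them is a quadrilateral.
\end{lemma}

\begin{proof}
The spanning edges cut the annuli into bigons, and each slit adds two sides to
the bigon containing it. See Figure \ref{fig}, right. So if the $2k$ slits lie
in $m$ faces, the total is $2m+4k$. The $k$ slits that end on the first strand
from outside lie side by side in one face, so $m\leq k+1$. If $m=k+1$, each of
the other slits is alone in its face, which is then a quadrilateral.
\end{proof}

\begin{lemma}\label{lem:triang}
Suppose that every component of $K_0$ meets $\alpha_1$, and let $c_i$ be as in
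Theorem \ref{thm:T}. Then $M$ has a triangulation consisting of one bipyramid
over each face, together with $c_i-6$ tetrahedra for each $i$.
\end{lemma}

\begin{proof}
Cut $M_0$ along $F$ and all the $\Sigma_i$. This leaves an upper and a lower
piece, each a torus times a half-line with some arcs removed from its boundary.
These are the arcs into which $K_0$ and the $L_i$ have been cut; by hypothesis,
no closed curve remains. Shrink the arcs to ideal vertices. The boundary of the
upper piece is then tiled by the faces and by two copies of the upper half of
each $\Sigma_i$, which is an ideal $(r_i+1)$--gon. Coning to the cusp divides
this piece into pyramids over the tiles. The same holds for the lower piece.

Now reassemble the pyramids to form $M$. The two pyramids over a face join to
form a bipyramid. There remain four pyramids for each $\Sigma_i$.

If $r_i$ divides $s_i$, the gluing map is the identity. The four pyramids then
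form two $(r_i+1)$--bipyramids, which have $2r_i+2$ tetrahedra.

For arbitrary $s_i$, triangulate both copies of $\Sigma_i$ as in Lemma
\ref{lem:root}. The triangulation contains the diameter, so it divides the four
pyramids into $2(2r_i-2)$ tetrahedra. The gluing map matches the outer
triangles, and it takes $Q$ to $Q$. If $r_i>2$, thicken $Q$ to a ball, keeping
$\partial Q$ fixed. The boundary of this ball carries one triangulation of $Q$
from each side, and coning to its center gives $2(r_i-2)$ more tetrahedra. The
total is $6r_i-8$.
\end{proof}

\subsection{Proofs of the bounds}

\begin{proof}[Proof of Theorem \ref{thm:T}]
By (V2), it suffices to prove the bound for $\Vol(M)$.

Suppose that some components of $K_0$ miss $\alpha_1$. They lie in an annulus
$A\subset F$ that is parallel to $K_0$ and avoids the $\alpha_i$ and the other
components. The solid torus $(F\setminus A)\times[-2,2]$ contains the rest of
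$K$ as a closed braid, together with the $L_i$. Its boundary is incompressible
in $M$, and the part of $M$ outside it is Seifert fibered. Both statements
remain true if we delete the components in $A$ from the link. By (V1), doing so
does not change $\Vol(M)$. So we may assume that Lemma \ref{lem:triang}
applies.

By Lemma \ref{lem:faces}, the number of tetrahedra outside the $2$--bipyramids
is at most
$$6k+2+\sum_{i=1}^k(c_i-6)=2+\sum_{i=1}^kc_i,$$
and if it equals this number, then there is a $4$--bipyramid. In either case,
Lemma \ref{lem:count} gives the strict inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ttl}]
Theorem \ref{thm:T} gives the second and third inequalities, so let $r=2$. If
$K_0$ is disconnected, the two twisted strands lie on adjacent parallel
components. Then $K$ is a cable of a torus link, and $\Vol(K)=0$ by (V1).

If $K_0$ is a knot, there is one annulus with one spanning edge, so the only
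face is a hexagon. Lemma \ref{lem:triang}, with $c_1=6r-2$, divides $M$ into
ten ideal tetrahedra: a $6$--bipyramid, and four tetrahedra over the halves of
$\Sigma_1$. Every edge has valence six:
\begin{itemize}
\item The axis of the bipyramid lies in six tetrahedra.
\item Each vertex of the upper or lower tiling meets two corners of the hexagon
and two corners of half-disks. So the edge joining it to the apex has valence
$2+2+1+1$.
\item Before regluing, each copy of an edge of $\Sigma_1$ lies in one
tetrahedron of the bipyramid and in two others. Regluing identifies the copies
in pairs.
\end{itemize}
Make all ten tetrahedra regular. The angles around each edge sum to $2\pi$, and
the cusps are tiled by congruent equilateral triangles, so we obtain a complete
hyperbolic structure on $M$. By (V2), $\Vol(K)<\Vol(M)=10\,v_3$.
\end{proof}

\end{document}
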